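\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Extremal horizons on connected sums}
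\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct (Theorem 1.1) extremal horizons of five-dimensional vacuum gravity with negative cosmological constant whose cross-section is a connected sum of $k$ copies of $S^1\times S^2$, for every $k\geq 2$. Lens space summands of any type also occur, and the same holds for quasi-Einstein structures with any parameter $m\geq 2$. This gives a converse to the rigidity theorems of Dunajski--Lucietti and Colling--Dunajski, and determines up to finite covers which closed 3-manifolds are cross-sections of vacuum extremal horizons.
\end{abstract}

\maketitle

\section{Introduction}

Fix constants $m\neq0$ and $\lambda$. A Riemannian metric $g$ and a vector field $X$ on a manifold $M$ form a quasi-Einstein structure if
\begin{equation}\label{QEE}
\Ric(g)=\frac1m X^\flat\otimes X^\flat-\frac12\mathcal{L}_Xg+\lambda g .
\end{equation}
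For $m=2$ these quasi-Einstein equations (QEE) are the conditions that the vacuum Einstein equations impose on a cross-section of an extremal horizon \cite{KL13}. Conversely, every solution with $m=2$ defines a near-horizon spacetime
\[
\mathbf{g}=2\,\dd\mathsf{v}\left(\dd r+rX^\flat+\tfrac12r^2F\,\dd\mathsf{v}\right)+g,\qquad F=\tfrac12|X|^2-\tfrac12\dv X+\lambda ,
\]
which satisfies $\Ric(\mathbf g)=\lambda\mathbf g$ and has an extremal horizon at $r=0$. The topology problem for extremal horizons in five spacetime dimensions therefore asks which closed 3-manifolds carry a solution to \eqref{QEE}.

Two restrictions are known. The first is the rigidity theorem, proved by Dunajski and Lucietti \cite{DL} for $m=2$ and extended by Colling and Dunajski \cite[Theorem 1.1]{CD}: if $M$ is closed, $m\geq2$ and $X$ is not a gradient, then $g$ has a non-zero Killing vector. In that case $M$ admits a circle action. A closed orientable 3-manifold with a circle action is either Seifert fibred or a connected sum of lens spaces and copies of $S^1\times S^2$ \cite{R68}. The same connected sums appear in the horizon topology theorem of \cite{HHI}. The second restriction is due to Khuri, Woolgar and Wylie \cite{KWW}. For $\lambda\geq0$ the fundamental group is virtually abelian, which rules out all of these non-trivial sums except $\RP^3\#\RP^3$.

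For $\lambda<0$ the connected sums have been neither excluded nor found. The closed three-dimensional solutions in the literature, such as those in \cite{B98,KL09,Lim,BGKW,C25}, all live on manifolds that admit a Thurston geometry. Our main result is that connected sums do occur.

\begin{theorem}\label{main}
Let $m\geq2$ and $k\geq2$. The manifold $\#_k(S^1\times S^2)$ carries infinitely many pairwise non-isometric, non-gradient solutions to the QEE with $\lambda=-1$.
\end{theorem}

To our knowledge these are the first vacuum extremal horizons in five dimensions on manifolds that are not geometric, and the first on non-prime manifolds other than the quotient $\RP^3\#\RP^3$ of the Kerr string \cite{KWW}. They supply the case that was missing from the following classification. It says that, up to finite covers, the rigidity theorem is the only obstruction in the non-hyperbolic case.

\begin{theorem}\label{virtual}
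Let $m\geq2$ and let $M$ be a closed connected 3-manifold. The following are equivalent.
\begin{enumerate}[(i)]
\item Some finite cover of $M$ carries a solution to the QEE for some $\lambda$.
\item Some finite cover of $M$ is hyperbolic or admits a non-trivial circle action.
\item Some finite cover of $M$ is hyperbolic, a principal circle bundle over an orientable surface, or $\#_k(S^1\times S^2)$ with $k\geq 2$.
\end{enumerate}
\end{theorem}

The construction also produces lens space summands. In the next statement graphs may have loops and multiple edges, and $L(1,e)=S^3$.

\begin{theorem}\label{graph}
Let $m\geq2$. Consider a finite connected graph with first Betti number $k$ and vertices of valence $d_1,\dots,d_N\geq1$. Let $q\geq3$ be a common multiple of the $d_i$, and let $e_i$ be any integer coprime to $q/d_i$. Then the conclusion of Theorem \ref{main} holds for
\begin{equation}\label{sum}
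\#_k(S^1\times S^2)\,\#\,L(q/d_1,e_1)\,\#\cdots\#\,L(q/d_N,e_N).
\end{equation}
\end{theorem}

For instance, a single edge gives $L(r,e)\#L(r,e')$ for $r\geq3$, and a single loop gives $(S^1\times S^2)\#L(r,e)$ for $r\geq2$.

\begin{cor}\label{stable}
If $M$ is any connected sum of lens spaces and $m\geq2$, then $M\#\,\#_k(S^1\times S^2)$ carries a solution to the QEE with $\lambda=-1$ for infinitely many $k$.
\end{cor}

We do not determine exactly which connected sums occur before passing to a cover or adding handles. Nor do we address whether the new horizons extend to black hole spacetimes with a conformal infinity.

The solutions are obtained from the product solution on a cusped hyperbolic surface times a circle, by collapsing the circle deep inside each cusp. In outline this follows the Dehn filling of Einstein metrics by Anderson \cite{A06} and Bamler \cite{Ba12}, but there are two differences. We have no explicit filling metric, and the linearised operator on the cusped surface has zero in its continuous spectrum. The filling therefore approaches the cusp through slowly damped oscillations, and we can attach it only at depths where their phase agrees with that of an Eisenstein series. The use of monotone quantities and oscillation to obtain a sequence of closed solutions has a precedent in B\"ohm's work \cite{B98}.

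In Section \ref{red} we reduce the QEE to a semilinear elliptic system on a hyperbolic triangle. The filling is found by a shooting argument in Section \ref{ode}. Section \ref{spec} contains the spectral input and Section \ref{glue} the gluing. The results stated above are deduced in Section \ref{top}. Two computations are deferred to Appendix \ref{Aa}, and standard facts about regularity at the axis to Appendix \ref{Ab}.

\section{Reduction to a surface}\label{red}

Until Section \ref{top} we take $\lambda=-1$. We fix $m\geq2$ and write
\[
\mu=\frac m{m+1},\qquad \nu=\frac{2(m+2)}m\in(2,4],\qquad \kappa=\sqrt{\nu-\tfrac14}.
\]

\subsection{The Ansatz}
Let $h$ be a metric with Gauss curvature $K$ on a surface, and let $u,b$ be positive functions on the surface. We consider
\begin{equation}\label{ansatz}
g=h+b^2\dd\phi^2,\qquad X^\flat=\sqrt m\,\frac{b^2}{u^2}\,\dd\phi-m\,\frac{\dd u}u .
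\end{equation}
This is the form of $(g,X)$ provided by the rigidity theorem when the Killing vector is hypersurface orthogonal. Set
\[
\ell=\log u,\qquad p=\log(u^mb),\qquad v=\log(b/u)=p-(m+1)\ell,
\]
and $Df=\Delta_hf+h(\nabla p,\nabla f)$. Since $\partial_\phi$ is a Killing vector preserving $u$, we have
\[
\frac1mX^\flat\otimes X^\flat-\frac12\mathcal L_Xg=\frac{b^4}{u^4}\,\dd\phi^2+\frac mu\Hess_gu .
\]
By the formulae for the Ricci tensor of a warped product, the QEE are equivalent to
\begin{equation}\label{reduced}
D\log b=1-\frac{b^2}{u^4},\qquad S:=(K+1)h-\frac mu\Hess_hu-\frac1b\Hess_hb=0 .
\end{equation}
Define $G_1,G_2,G_3$ by
\begin{align*}
G_1&=m+1-(m+2)u^{-2}+b^2u^{-4},\\
mG_2&=m-(m+2)u^{-2}+2b^2u^{-4},\\
2G_3&=m+1-(m+2)u^{-2}+3b^2u^{-4}.
\end{align*}
We shall impose $Dp=G_1$ and $D\ell=G_2$. As $G_1-mG_2=1-b^2u^{-4}$, these imply the first equation in \eqref{reduced}. The additional equation fixes the value of the first integral of \cite[Corollary 2.3]{CD}.

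Let $h_0=y^{-2}(\dd x^2+\dd y^2)$ be the hyperbolic metric on the upper half-plane $\HH$, with Laplacian $\Delta$, and write $h=\Omega h_0$ with $\Omega=e^{2w-2m\ell}$. Our system for $U=(p,\ell,w)$ is
\begin{subequations}\label{sys}
\begin{align}
\Delta p+|\dd p|^2-\Omega G_1&=0,\label{sys1}\\
\Delta \ell+\langle\dd p,\dd\ell\rangle-\Omega G_2&=0,\label{sys2}\\
\Delta w+1+\tfrac12m(m+1)|\dd\ell|^2-\Omega G_3&=0,\label{sys3}
\end{align}
\end{subequations}
where inner products are taken with $h_0$. We abbreviate it to $\cN(U)=0$. The next lemma is proved in Appendix \ref{Aa}.

\begin{lemma}\label{bianchi}
Suppose that $Dp=G_1$ and $D\ell=G_2$. Then
\begin{equation}\label{divS}
\dv_h(e^pS)=\tfrac12e^p\,\dd(\tr_hS),
\end{equation}
and \eqref{sys3} is equivalent to $\tr_hS=0$.
\end{lemma}

The solution $U=0$ is the product structure on $\HH\times S^1$. The linearisation of $\cN$ there is
\[
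\cA U=\left(\Delta p-2p,\ \ \Delta\ell+\nu\ell-\tfrac4mp,\ \ \Delta w-2w-3p+4(m+1)\ell\right).
\]
In the linear coordinates $(p,v,z)$ with $z=w+\mu v$, used on both the source and the target, it becomes
\begin{equation}\label{lin}
\cA(p,v,z)=\big((\Delta-2)p,\ (\Delta+\nu)v,\ (\Delta-2)z+p\big).
\end{equation}

\subsection{Hecke triangles and the constraint}
Fix an integer $q\geq3$, put $x_q=\cos(\pi/q)\in[\frac12,1)$, and let
\[
\cT=\{0\leq x\leq x_q,\ x^2+y^2\geq1\}\subset\HH .
\]
This triangle has angles $\pi/2$, $\pi/q$ and $0$. The reflections in its sides generate a discrete group $G$, whose orientation-preserving subgroup is the Hecke group $G^+\cong\Z_2*\Z_q$. For $Y>1$ let $\cT_Y=\cT\cap\{y\leq Y\}$. The set $\cD_Y=G\cdot\cT_Y$ is the complement of a family of disjoint open horoballs. We write $s=Y-y$, and we specify $G$-invariant functions by their restrictions to the triangle.

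\begin{definition}
A \textit{regular solution} on $\cD_Y$ is a smooth $G$-invariant solution to \eqref{sys} on the interior of $\cD_Y$ such that $p-\log s$, $\ell$ and $w-\log y$ extend across $y=Y$ as smooth functions that are even in $s$.
\end{definition}

The system \eqref{sys} omits the trace-free part of the equation $S=0$. On a triangle it is recovered by a Hopf differential argument.

\begin{prop}\label{hopf}
Every regular solution satisfies \eqref{reduced}, and $|\dd b|_h$ is a positive constant on $\partial\cD_Y$.
\end{prop}

\begin{proof}
By Lemma \ref{bianchi} the tensor $\Theta=e^pS$ is trace-free and divergence-free, so it is the real part of a holomorphic quadratic differential. Near $s=0$ the metric $h$ and the function $u$ are smooth and even, while $b$ is $s$ times a positive even function. Thus
\[
\Theta=u^mb(K+1)h-mu^{m-1}b\Hess_hu-u^m\Hess_hb
\]
is smooth up to $s=0$ and changes sign under pull-back by $s\mapsto-s$. In particular $\Theta(\partial_x,\partial_x)=0$ at $s=0$.

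Let $\zeta$ be the conformal map of $\cT_Y$ onto a rectangle with sides parallel to the axes that takes corners to corners, and write $\Theta=\mathrm{Re}(\Psi\,\dd\zeta^2)$. At the three right angles $\zeta$ extends conformally by reflection. At the remaining corner take a disc coordinate $\eta$ centred there. By rotation invariance, $\Psi\,\dd\zeta^2=\eta^{q-2}f(\eta^q)\,\dd\eta^2$ with $f$ holomorphic, and $\dd\zeta^2$ has the same form with $f(0)\neq0$. Hence $\Psi$ is continuous on the closed rectangle.

By reflection symmetry $\Psi$ is real on three sides, and we have seen that it is imaginary on the fourth. So $\Psi^2$ is real on the whole boundary and is therefore constant. The constant is both non-negative and non-positive, which gives $S=0$. At $s=0$ the equation $\Theta=0$ reads $\Hess_hb=0$, so $|\dd b|_h$ is constant there. The other boundary components are images of this one under $G$.
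\end{proof}

Sections \ref{ode}--\ref{glue} are devoted to the following existence result.

\begin{theorem}\label{exist}
For every $q\geq3$ there are regular solutions on $\cD_Y$ for a sequence $Y\to\infty$, along which $\log\Omega$ is uniformly bounded.
\end{theorem}

\section{Closing off a cusp}\label{ode}

\subsection{The ODE system}
Let $h=\dd t^2+a(t)^2\dd x^2$ and let $u,b$ depend only on $t$. Put
\[
P=\dot p,\qquad H=\dot a/a,\qquad \rho=e^{p/(m+1)},\qquad \Phi(v)=e^{2v/(m+1)}\left(e^{2v}-m-2\right).
\]
The only critical point of $\Phi$ is its minimum $\Phi(0)=-(m+1)$. Moreover $\Phi\to0$ as $v\to-\infty$ and $\Phi\to\infty$ as $v\to\infty$. The equations $Dp=G_1$, $D\ell=G_2$ and $S(\partial_x,\partial_x)=0$ are equivalent to
\begin{subequations}\label{odes}
\begin{align}
\dot P+(P+H)P&=G_1=m+1+\rho^{-2}\Phi(v),\label{ode1}\\
\ddot v+(P+H)\dot v&=-\frac{\Phi'(v)}{2\mu\rho^2},\label{ode2}\\
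\dot H+(P+H)H&=1.\label{ode3}
\end{align}
\end{subequations}
This is an autonomous system for $\bx=(p,P,v,\dot v,H-1)$. The equilibrium $\bx=0$ is the cusp of the product solution, with $t$ increasing towards the thick part.

For $\alpha,b_1>0$ there is a solution near $t=0$ with $a,u$ smooth and even, $b$ smooth and odd, and
\[
a(0)=1,\qquad u(0)=\alpha,\qquad \dot b(0)=b_1 .
\]
It depends smoothly on $(\alpha,b_1)$, see Appendix \ref{Ab}. From now on we consider only these solutions, on their maximal intervals of existence in $t>0$. Equation \eqref{ode3} says $\frac{\dd}{\dd t}(e^p\dot a)=e^pa$, so $H>0$.

The remaining component of $S$ is $S_{tt}=2HP+\mu(P^2-\dot v^2)-G_1$. It is bounded as $t\to0$, and \eqref{divS} shows that $a^2e^{2p}S_{tt}$ is constant. Hence $S=0$, that is,
\begin{equation}\label{con}
2HP+\mu P^2=\mu\dot v^2+m+1+\rho^{-2}\Phi(v).
\end{equation}
From \eqref{odes} and \eqref{con} we obtain
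\begin{align}
\dot P&=HP-(1-\mu)P^2-\mu\dot v^2,\label{ray}\\
\dot W&=-2\mu\rho^2\dot v^2(H+\mu P),\qquad\text{where}\quad W=\mu\rho^2\dot v^2+\Phi(v).\label{energy}
\end{align}

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item Once $P$ is negative, it is decreasing.
\item As long as $P\geq-1$ the solution can be continued and $H\leq2$. Moreover $P\leq C$ and $H\geq1/C$ for $t\geq t_0>0$, where $C$ depends only on upper bounds for $P(t_0)$ and $1/H(t_0)$.
\item For each $\delta>0$ there is $c\in(0,1)$ such that, if $p\geq\delta$ and $P\geq-c$ at some time, then $P\geq c$ from that time on.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{ray} and $H>0$. If $P\geq-1$, then \eqref{ode3} gives $H\leq2$. Next \eqref{ray} gives $P\leq\max(P(t_0),2m+2)$, and then \eqref{ode3} bounds $H$ from below. Integrating \eqref{ray} bounds $\int\dot v^2$ on bounded intervals. So $p$ and $v$ are bounded on such intervals, and by \eqref{ode2} so is $\dot v$. This proves (ii).

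For (iii), note that $P\geq-1$ at all earlier times by (i), so $H\leq2$. When $p\geq\delta$ the right-hand side of \eqref{con} is at least $(m+1)(1-e^{-2\delta/(m+1)})$, which excludes $|P|\leq c$ for small $c$. Thus $P>c$ and $p$ increases, and the same inequality prevents $P$ from returning to $c$.
\end{proof}

We call a solution \textit{collapsing} if $P<0$ at some time, \textit{escaping} if $p>0$ and $P>0$ at some time, and \textit{critical} otherwise. The first two conditions are open, and they are mutually exclusive by Lemma \ref{basic}.

\begin{lemma}\label{crit}
A critical solution exists for all $t>0$ and satisfies $\bx\to0$ as $t\to\infty$. Along it $p$ increases to $0$ and $W$ decreases to $-(m+1)$.
\end{lemma}

\begin{proof}
We have $P\geq0$, so by Lemma \ref{basic} the solution is global and $p\leq0$. By \eqref{energy}, $W$ is non-increasing. Hence on $[1,\infty)$ the function $\dot v$ is bounded and $v$ is bounded above, and consequently $\dot P$ and $\ddot v$ are bounded. The integral $\int_1^\infty P$ is finite, and so is $\int_1^\infty\dot v^2$ by \eqref{energy} and the lower bound on $H$. It follows that $P\to0$ and $\dot v\to0$, and then $H\to1$ by \eqref{ode3}.

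Now \eqref{con} gives $\Phi(v)\to-(m+1)\rho_\infty^2<0$, where $\rho_\infty=\lim\rho$. As $\Phi$ has finite level sets and tends to $0$ at $-\infty$, the function $v$ converges. By \eqref{ode2} its limit is a critical point of $\Phi$. Thus $v\to0$ and $\rho_\infty=1$.
\end{proof}

\subsection{Shooting}

\begin{lemma}\label{ends}
If $b_1$ is sufficiently small, the solution with $\alpha=\frac12$ is collapsing. For fixed $b_1$ and sufficiently large $\alpha$ the solution is escaping.
\end{lemma}

\begin{proof}
By Appendix \ref{Ab} there are $t_0,C>0$ such that for all $\alpha\geq\frac12$ and $b_1\leq1$ the solution exists on $(0,t_0]$, the functions $|\log(u/\alpha)|$ and $|\log(b/b_1t)|$ are at most $C$ there, and $0<P(t_0)\leq C$. For fixed $b_1$ we have $p(t_0)\to\infty$ as $\alpha\to\infty$, which proves the second claim.

Let $\alpha=\frac12$ and let $b_1$ be small, so that $v<0$ on $(0,t_0]$. Suppose that $P\geq0$ for all time, and let $t_1\leq\infty$ be the first zero of $v$. On $(0,t_1)$ we have $G_2\leq1-u^{-2}$. Since $\frac{\dd}{\dd t}(ae^p\dot\ell)=ae^pG_2$, the function $u$ decreases, so $u\leq\frac12$. Therefore
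\[
\dot P\leq G_1\leq(m+1)(1-u^{-2})\leq-1,
\]
which forces $t_1-t_0\leq C$. Integrating \eqref{ray} gives $\mu\int_{t_0}^{t_1}\dot v^2\leq C+2C^2$. Hence $|v(t_0)|$ is bounded independently of $b_1$, which is false as $b_1\to0$.
\end{proof}

Fix such a $b_1$, and fix $\alpha_+>\frac12$ giving an escaping solution. We shall use the solutions with $\alpha\in[\frac12,\alpha_+]$ that stay close to critical for a long time. Their oscillation is recorded by
\[
Z=v-\frac i\kappa\left(\dot v+\frac v2\right).
\]
This function never vanishes, because the set $\{v=\dot v=0\}$ is invariant and $v\to-\infty$ as $t\to0$.

\begin{prop}\label{caps}
There are a sequence $T_n\to\infty$ in $\frac{2\pi}\kappa\Z$, continuous functions $\alpha_n:[-1,1]\to[\frac12,\alpha_+]$ and a continuous function $A:[-1,1]\to\C\setminus\{0\}$ with the following properties. Put $\epsilon_n=e^{-T_n/2}$. The solution with $\alpha=\alpha_n(\xi)$ exists on $(0,T_n]$ and, uniformly in $n$ and $\xi$,
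\begin{enumerate}[(i)]
\item $\beta_n(\xi):=P(T_n)/\epsilon_n$ lies in $[-1,1]$, and $\beta_n(\pm1)=\pm1$;
\item $|\bx(t)|\leq Ce^{-t/2}$ on $[1,T_n]$, and the functions $\log a$, $\ell$, $p-\log t$ are bounded on $[0,1]$ together with each of their derivatives;
\item $e^{(\frac12-i\kappa)t}Z(t)\to A(\xi)$ as $n,t\to\infty$ with $t\leq T_n$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Choice of parameters.} Let $\Pi_T(\alpha)=\max(P(T),-1)$, with value $-1$ if the solution does not reach time $T$. By Lemma \ref{basic}(i) and (ii), $\Pi_T$ is continuous. By (i) and (iii), for large $T$ it is negative and bounded away from zero near a collapsing parameter, and positive and bounded away from zero near an escaping one.

So for large $T$ there is an interval in $[\frac12,\alpha_+]$ on which $|\Pi_T|\leq e^{-T/2}$, with $\Pi_T=-e^{-T/2}$ at the left endpoint and $\Pi_T=e^{-T/2}$ at the right. Parametrise it affinely by $\xi\in[-1,1]$. Choose $T_n\to\infty$ in $\frac{2\pi}\kappa\Z$ such that these parametrisations $\alpha_n$ converge to a limit $\alpha_\infty$. Then (i) holds, and $P\geq-\epsilon_n$ on $(0,T_n]$. Every $\alpha_\infty(\xi)$ is critical by the preceding paragraph. On bounded time intervals our solutions converge smoothly, uniformly in $\xi$, to this compact family of critical solutions. In particular $H\geq1/C$ on $[1,T_n]$.

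\textit{The solutions stay near the equilibrium.} Let $\delta>0$. By Lemma \ref{crit} and Dini's theorem there is $t_0\geq 1$ such that $p(t_0)\geq-\delta/2$ and $W(t_0)\leq-(m+1)+\delta$ for all $\xi$ and all large $n$. Since $P\geq-\epsilon_n$ and $T_n\epsilon_n\to0$, for large $n$ we have $p\geq-\delta$ on $[t_0,T_n]$, and $W$ is non-increasing there by \eqref{energy}. We also have $p\leq\delta$, since otherwise Lemma \ref{basic}(iii) contradicts $P(T_n)\leq\epsilon_n$.

For small $\delta$ the bound on $W$ makes $v$ and $\dot v$ small. Then \eqref{con} makes $P$ small, and \eqref{ode3} makes $H-1$ small after a further fixed time. So for any $\delta'>0$ there is $t_1$ such that $|\bx|\leq\delta'$ on $[t_1,T_n]$ for all $\xi$ and all large $n$.

\textit{Decay.} Equation \eqref{ode2} reads $\ddot v+\dot v+\nu v=O(|\bx||Z|)$, so
\begin{equation}\label{Zeq}
\dot Z=\left(-\tfrac12+i\kappa+O(|\bx|)\right)Z .
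\end{equation}
For small $\delta'$ this gives $|Z|\leq Ce^{-t/3}$ on $[t_1,T_n]$. In \eqref{ray} the coefficient $H-(1-\mu)P$ of $P$ is positive. Integrating backwards from $T_n$, we find
\[
|P(t)|\leq\epsilon_n+\int_t^{T_n}\dot v^2\leq Ce^{-t/2}.
\]
The same bound holds for $H-1$, since $\dot H=-(H+1)(H-1)-PH$. It also holds for $p$, since the right-hand side of \eqref{con} is $2p+O(p^2+|Z|^2)$. Thus $|\bx|\leq Ce^{-t/3}$.

By \eqref{Zeq} the logarithmic derivative of $e^{(\frac12-i\kappa)t}Z$ is now $O(e^{-t/3})$, which proves (ii). At each fixed $t$ the function $Z$ converges uniformly, as $n\to\infty$, to a continuous and nowhere zero function of $\xi$. Together with the bound on the logarithmic derivative this proves (iii).
\end{proof}

\section{Eigenfunctions on Hecke triangles}\label{spec}

The number $\nu$ lies in the continuous spectrum of $-\Delta$ on $G\backslash\HH$. We need to know that it is not also an eigenvalue.

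\begin{lemma}\label{nocusp}
Let $f$ be a real $G$-invariant solution to $(\Delta+\nu)f=0$ with $f=O(e^{-y})$ on $\cT$. Then $f\equiv0$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the ideal square with vertices $-1,0,1,\infty$. In the hyperboloid model $x_0^2=1+x_1^2+x_2^2$ it is isometric to $\{|d|<1\}$, where $d=x_1^2-x_2^2$. Writing $r^2=x_1^2+x_2^2$, we have
\[
\Delta d=6d,\quad |\nabla d|^2=4r^2+4d^2,\quad \langle\nabla d,\nabla x_0\rangle=2dx_0,\quad \Delta x_0=2x_0,\quad|\nabla x_0|^2=r^2 .
\]
The positive function $\varphi=(1-d^2)x_0^{-7/3}$ on $\mathcal Q$ therefore satisfies
\[
-\frac{\Delta\varphi}\varphi=\frac{8r^2+\frac43d^2}{1-d^2}+\frac{14}3-\frac{70}9\,\frac{r^2}{1+r^2}\geq\frac{14}3 .
\]
Hence the Dirichlet spectrum of $\mathcal Q$ is bounded below by $\frac{14}3>\nu$.

Let $B_1$ be the side $x=x_q$ of $\cT$ and let $B_2$ be the union of the other two sides. The four copies of $\cT$ around the point $(0,1)$ form a polygon bounded by images of $B_1$, and this polygon lies in $\overline{\mathcal Q}$. The two copies of $\cT$ adjacent to $B_1$ form a polygon bounded by images of $B_2$. Since $\frac12\leq x_q<1$, its translate by $-x_q$ also lies in $\overline{\mathcal Q}$.

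Suppose $f\not\equiv0$ and let $N$ be a component of $\{f\neq0\}$ in the closed triangle. The function equal to $f$ on $N$ and to zero elsewhere has Rayleigh quotient $\nu$. If $N$ missed $B_1$ or $B_2$, reflecting this function would give a Dirichlet test function on $\mathcal Q$ with the same quotient, which is impossible. So every component contains a compact arc from $B_1$ to $B_2$.

For $y>1$ the decay of $f$ gives an expansion
\[
f=\sum_{j\geq1}a_j\sqrt y\,K_{i\kappa}(\pi jy/x_q)\cos(\pi jx/x_q)
\]
in Bessel functions. By analyticity some $a_j$ is non-zero, and the first non-zero term dominates as $y\to\infty$. Thus $f$ is positive on one vertical ray and negative on another, so there are two distinct unbounded components. Their arcs from $B_1$ to $B_2$ are disjoint, and so one of the arcs separates the other from the cusp. This contradicts the unboundedness of both components.
\end{proof}

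We also use the Eisenstein series $E(\cdot,\sigma)$ of $G^+$ \cite[Chapters 3 and 6]{I02}. It converges for $\mathrm{Re}\,\sigma>1$, and its meromorphic continuation has no poles on the line $\mathrm{Re}\,\sigma=\frac12$. It is $G$-invariant and satisfies $\Delta E=\sigma(\sigma-1)E$. On $\cT$ it equals its constant term $y^\sigma+\mathrm{const}\cdot y^{1-\sigma}$ up to an error that is $O(e^{-y})$ together with its derivatives.

Let $E_1=E(\cdot,2)>0$, and let $E_2$ be a multiple of the real or imaginary part of $E(\cdot,\frac12+i\kappa)$, chosen so that the constant terms are
\[
\bar E_1=y^2+\mathrm{const}\cdot y^{-1},\qquad \bar E_2=y^{1/2}\cos(\kappa\log y-\theta_0)
\]
for some $\theta_0\in\R$. Then $\Delta E_j=\lambda_jE_j$ with $\lambda_1=2$ and $\lambda_2=-\nu$. Fix a bump function $\psi(y)\geq0$ supported in a subinterval of $(2,3)$ on which $\bar E_2\neq0$. After changing the sign of $E_2$ if necessary, both integrals $\int_\cT\psi E_j$ are positive.

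Let $\chi(y)$ be a cutoff function equal to $0$ for $y\leq2$ and to $1$ for $y\geq3$. Suppose that $f$ is $G$-invariant and $(\Delta-\lambda_j)f=c\psi$ for a constant $c$. Suppose also that $f-\chi f_0$ and its gradient are $O(e^{-y})$ on $\cT$, where $f_0(y)$ solves $y^2f_0''=\lambda_jf_0$. Green's formula on $\cT_Y$ gives, as $Y\to\infty$,
\begin{equation}\label{green}
c\int_\cT\psi E_j=x_q\left(f_0'\bar E_j-f_0\bar E_j'\right).
\end{equation}

\begin{cor}\label{inj}
Let $V$ be $G$-invariant, with $V$ and $\nabla V$ of order $e^{-y}$ on $\cT$. If $\cA V=\psi c$ for some $c\in\R^3$, then $V=0$ and $c=0$.
\end{cor}

\begin{proof}
Treat the three components of \eqref{lin} in order. In each case \eqref{green} with $f_0=0$ shows that the component of $c$ vanishes. The component of $V$ then vanishes by the maximum principle for $\Delta-2$, or by Lemma \ref{nocusp} for $\Delta+\nu$.
\end{proof}

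\section{Gluing}\label{glue}

In this section $n$ is large and $(\xi,\theta,\tau)$ ranges over the cube $\cK=[-1,1]^3$. All constants are independent of $n$ and of these parameters. The three parameters will be used to remove one obstruction for each component of \eqref{lin}.

\subsection{Approximate solutions}
Choose a continuous branch of $\arg A$ with $\arg A\geq\theta_0+1$, and set
\[
d=\frac{\arg A(\xi)-\theta_0-\theta}\kappa\geq0,\qquad t_*=T_n-d .
\]
Take the solution of Proposition \ref{caps} with $\alpha=\alpha_n(\xi)$, and define
\[
y(t)=1+\epsilon_n\tau+a(t_*)\int_t^{t_*}\frac{\dd t'}{a(t')},\qquad Y=y(0),\qquad Q=\frac{y\,a}{a(t_*)} .
\]
After rescaling $x$, the metric $h$ becomes $Q^2h_0$. Since $S=0$, Lemma \ref{bianchi} shows that
\[
U_0(y)=(p,\ \ell,\ m\ell+\log Q)
\]
solves \eqref{sys} on $2\leq y<Y$. Its $z$-component is $\log Q+\mu p$.

We have $\dot Q=HQ-1$ and $Q(t_*)=1+\epsilon_n\tau$. Integrating backwards and using $0\leq H\leq2$ gives
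\begin{equation}\label{Qest}
Q\geq\tfrac12,\qquad|Q-1|\leq\epsilon_n+\int_t^{t_*}|H-1|\leq Ce^{-t/2}\qquad(0\leq t\leq t_*).
\end{equation}
As $y\partial_y=-Q\partial_t$, it follows that $\log y=t_*-t+O(1)$. In particular $Y\to\infty$ as $n\to\infty$. Moreover
\begin{equation}\label{sY}
\frac sY=\frac1{Q(0)}\int_0^t\frac{\dd t'}{a(t')}
\end{equation}
is an odd function of $t$, so $U_0$ has the behaviour required of a regular solution at $s=0$.

\begin{lemma}\label{limit}
Every sequence $n\to\infty$, with parameters in $\cK$, has a subsequence along which the parameters converge, $\beta_n(\xi)$ converges to some $\beta$, and $\epsilon_n^{-1}U_0$ converges smoothly on compact subsets of $y\geq2$. The limit $\hat U$ satisfies
\[
\hat p=\beta e^{-d}y^{-1},\qquad \hat v=|A(\xi)|\,e^{d/2}y^{1/2}\cos(\kappa\log y-\theta_0-\theta).
\]
If $\beta=0$, then $\hat z=\tau y^{-1}$.
\end{lemma}

\begin{proof}
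Put $t=t_*+t'$. By Proposition \ref{caps}(ii) and \eqref{Qest}, the functions $\epsilon_n^{-1}\bx$ (for $t'\leq d$) and $\epsilon_n^{-1}(Q-1)$ (for $t'\leq0$) are bounded by $Ce^{-t'/2}$. A subsequence converges locally smoothly to a solution of the linearised ODEs with the same bound, and $y\to e^{-t'}$.

The limit $\hat p$ solves $\hat p''+\hat p'=2\hat p$. The bound excludes the solution $e^{-2t'}$, and $\hat p'(d)=\beta$, so $\hat p=\beta e^{t'-d}$. The formula for $\hat v$ follows from Proposition \ref{caps}(iii), because $v=\mathrm{Re}\,Z$ and $\kappa t_*+\arg A\equiv\theta_0+\theta$ modulo $2\pi$. If $\beta=0$, the limit of $\epsilon_n^{-1}(H-1)$ is a multiple of $e^{-2t'}$ and so vanishes. The limit of $\epsilon_n^{-1}(Q-1)$ is then $\tau e^{t'}$.
\end{proof}

Our approximate solution is $\chi U_0$, extended to $\cD_Y$ by $G$-invariance.

\subsection{Linear theory}
For $G$-invariant functions on $\cD_Y$ define
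\[
\|V\|_j=\sup_{\zeta\in\cT_Y}e^{y(\zeta)}\,|V|_{C^{j,1/2}(B_\zeta\cap\cD_Y)},\qquad j=0,2,
\]
where $B_\zeta$ is a Euclidean disc of fixed small radius centred at $\zeta$, and the H\"older norms are Euclidean. Let $\cX$ be the space of $G$-invariant maps $V\in C^{2,1/2}(\cD_Y,\R^3)$ with
\begin{equation}\label{bc}
\partial_yV(x,Y)=0,\qquad \int_0^{x_q}V(x,Y)\,\dd x=0 .
\end{equation}
We write
\[
\cN(\chi U_0+V)=\cN(\chi U_0)+\cA_nV+\mathcal R_n(V),
\]
where $\cA_n$ is the linearisation. The first term is supported in $2\leq y\leq3$, so Lemma \ref{limit} gives
\begin{equation}\label{err}
\|y^{-2}\cN(\chi U_0)\|_0\leq C\epsilon_n .
\end{equation}
The terms $\Omega G_i$ are linear combinations of $\Omega$, $\Omega u^{-2}$ and $\Omega b^2u^{-4}$. These are exponentials of linear functions of $U$, and at $U=\chi U_0$ they are bounded in $C^1$. The other nonlinear terms in $y^{-2}\cN$ are quadratic forms in the Euclidean gradient with constant coefficients. Hence, on the unit ball of $\cX$,
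\begin{equation}\label{quad}
\|y^{-2}(\mathcal R_n(V)-\mathcal R_n(V'))\|_0\leq C(\|V\|_2+\|V'\|_2)\|V-V'\|_2 .
\end{equation}

The components of $U_0$ satisfy $\partial_sp=s^{-1}+O(y^{-1})$ and $\partial_s\ell=O(y^{-1})$, where the errors are measured in $C^1$. For $t\leq1$ this follows from \eqref{sY} and Proposition \ref{caps}(ii). For $t\geq1$ it follows from $y\partial_y=-Q\partial_t$ and $s\geq Y/C$. Therefore on $y\geq3$ we have, in the variables $(p,\ell,w)$,
\begin{equation}\label{model}
y^{-2}\cA_n=\mathrm{diag}(\Delta_2,\Delta_1,\Delta_0)+\mathcal B_n,\qquad \Delta_j=\partial_x^2+\partial_s^2+\frac js\partial_s .
\end{equation}
Here $\mathcal B_n$ is a first order operator whose coefficients are $O(y^{-1})$ in $C^1$. The operator $\Delta_j$ is the Euclidean Laplacian of $\R\times\R^{j+1}$ acting on functions that are radial in the second factor. It therefore satisfies Schauder estimates up to $s=0$, see Appendix \ref{Ab}.

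\begin{prop}\label{inverse}
For large $n$ the map $(V,c)\mapsto\cA_nV-\psi c$ is an isomorphism from $\cX\oplus\R^3$ onto the $G$-invariant maps in $C^{0,1/2}(\cD_Y,\R^3)$, and
\begin{equation}\label{unif}
\|V\|_2+|c|\leq C\|y^{-2}(\cA_nV-\psi c)\|_0 .
\end{equation}
\end{prop}

\begin{proof}
First consider a scalar function $V$ that satisfies \eqref{bc} and is supported in $y\geq3$. Suppose that $f=\Delta_jV$ obeys $|f|\leq\cosh s$. Expand $V$ and $f$ in the functions $\cos(\omega x)$, where $\omega=0,\pi/x_q,2\pi/x_q,\dots$. The zero mode satisfies $(s^jV_0')'=s^jf_0$ and $V_0(0)=V_0'(0)=0$, so $|V_0|\leq\cosh s$. For the other modes $\omega^2>3$, and
\[
\left(\partial_s^2+\tfrac js\partial_s-\omega^2\right)\cosh s\leq-(\omega^2-3)\cosh s .
\]
The maximum principle in $\R^{j+1}$ gives $|V_\omega|\leq2(\omega^2-3)^{-1}\cosh s$. Summing over $\omega$ we get $|V|\leq C\cosh s$. Since $e^{-y}$ is comparable to $e^{-Y}\cosh s$, the Schauder estimates give $\|V\|_2\leq C\|\Delta_jV\|_0$.

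If $V\in\cX$ is supported in $y\geq y_1$, with $y_1$ large and fixed, the term $\mathcal B_n$ in \eqref{model} can be absorbed in this estimate. Using a cutoff function and interior estimates, we conclude that every $V\in\cX$ satisfies
\begin{equation}\label{apriori}
\|V\|_2\leq C\Big(\|y^{-2}\cA_nV\|_0+\sup_{\cT_{y_1+2}}|V|\Big).
\end{equation}

Suppose \eqref{unif} fails. Then there is a sequence $n\to\infty$ with $\|V_n\|_2+|c_n|=1$ and $\|y^{-2}(\cA_nV_n-\psi c_n)\|_0\to0$. As $\cA_n\to\cA$ on compact sets, a subsequence converges locally in $C^2$ to a pair $(V,c)$ as in Corollary \ref{inj}. So $V=0$ and $c=0$, and \eqref{apriori} gives $\|V_n\|_2\to0$. This is a contradiction.

It remains to check that the index is zero. Take a torsion-free normal subgroup $\Gamma'\subset G$ of finite index. Up to a positive factor and lower order terms, the diagonal entries of $\cA_n$ are Laplacians acting on invariant functions on the closed manifolds obtained from $(\Gamma'\backslash\cD_Y)\times S^j$ by collapsing the spheres over the boundary. Thus $\cA_n$ has index zero under the first condition in \eqref{bc}. The second condition lowers the index by three, and the unknown $c$ raises it by three.
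\end{proof}

By \eqref{err}, \eqref{quad}, Proposition \ref{inverse} and the contraction mapping principle, for large $n$ there is a unique small solution $(V,c)\in\cX\oplus\R^3$ to
\begin{equation}\label{modified}
\cN(\chi U_0+V)=\psi c,\qquad\text{and}\qquad\|V\|_2+|c|\leq C\epsilon_n .
\end{equation}
For fixed $n$ the map $c:\cK\to\R^3$ is continuous. To see this, identify the domains for nearby values of $Y$ by diffeomorphisms in $y$ that are the identity for $y\leq4$ and translations near $y=Y$. The contraction then depends continuously on the parameters.

\subsection{Matching}

\begin{proof}[Proof of Theorem \ref{exist}]
Write $(c_p,c_v,c_z)$ for the components of $c$ in the coordinates of \eqref{lin}, and consider the two maps $\cK\to\R^3$ given by
\[
F_n=\epsilon_n^{-1}(-c_p,\ c_v,\ -c_z),\qquad F_n^0=(\beta_n(\xi),\ \theta,\ \tau).
\]
By Proposition \ref{caps}(i) we have $|F_n^0|\geq1$ on $\partial\cK$, and the linear homotopy from $F_n^0$ to the identity has no zero on $\partial\cK$. We claim that for large $n$ the linear homotopy from $F_n$ to $F_n^0$ has no zero there either.

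Suppose it has one for a sequence $n\to\infty$. Then $F_n=-\sigma_nF_n^0$ at some point of $\partial\cK$, where $\sigma_n\geq0$ is bounded by \eqref{modified}. Pass to a subsequence as in Lemma \ref{limit} such that in addition $\sigma_n\to\sigma$ and $\epsilon_n^{-1}(V,c)\to(\hat V,\hat c)$ locally in $C^2$. Then $\hat V$ and its gradient are $O(e^{-y})$, and
\begin{equation}\label{lim}
\cA(\chi\hat U+\hat V)=\psi\hat c,\qquad(-\hat c_p,\hat c_v,-\hat c_z)=-\sigma(\beta,\theta,\tau).
\end{equation}
Applying \eqref{green} to the first two components gives
\[
-\hat c_p\int_\cT\psi E_1=3x_qe^{-d}\beta,\qquad \hat c_v\int_\cT\psi E_2=x_q\kappa|A|e^{d/2}\sin\theta .
\]
Since $\sigma\geq0$ and $|\theta|\leq1$, comparison with \eqref{lim} shows that $\beta=\theta=0$. It follows that $\hat p=0$ and $\hat c_p=0$, so the $p$-component of $\hat V$ vanishes by the maximum principle. We may now apply \eqref{green} to the third component with $f_0=\tau y^{-1}$, which gives
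\[
-\hat c_z\int_\cT\psi E_1=3x_q\tau .
\]
Hence $\tau=0$. This contradicts $|(\beta,\theta,\tau)|\geq1$ and proves the claim.

For large $n$ the map $F_n$ therefore has Brouwer degree one, so $c$ vanishes at some point of $\cK$. At that point $U=\chi U_0+V$ solves \eqref{sys}. It is smooth in the interior by elliptic regularity, and the even extension of $V$ across $s=0$ is smooth by Appendix \ref{Ab}. Thus $U$ is a regular solution. Finally, $\log\Omega$ is bounded by \eqref{Qest} and \eqref{modified}.
\end{proof}

\section{Topology of quasi-Einstein 3-manifolds}\label{top}

\subsection{Connected sums}
We use the following part of Raymond's classification \cite{R68}. Let a circle act effectively and with fixed points on a closed connected orientable 3-manifold. Suppose the orbit surface has first Betti number $k$ and the exceptional orbits have invariants $(r_i,e_i)$. Then the manifold is the connected sum of $k$ copies of $S^1\times S^2$ and the lens spaces $L(r_i,e_i)$. Here $r_i$ is the order of the isotropy group, and the possible slice representations correspond bijectively to the units $e_i$ modulo $r_i$.

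\begin{proof}[Proof of Theorem \ref{graph}]
Take a regular solution on $\cD_Y$ from Theorem \ref{exist}. By Proposition \ref{hopf}, the Ansatz \eqref{ansatz} solves the QEE and $|\dd b|_h$ has a constant value $b_*>0$ on $\partial\cD_Y$. Give $\phi$ the period $2\pi/b_*$, and let $\widetilde M$ be obtained from $\cD_Y\times S^1$ by collapsing the circles over the boundary. Near $s=0$ the metric is a positive even function times
\[
\dd x^2+\dd s^2+s^2(1+s^2f)\,\dd(b_*\phi)^2,
\]
with $f$ smooth and even in $s$. So $g$ is smooth on $\widetilde M$. The function $u$ is smooth as well, and hence so is $X=\sqrt m\,u^{-2}\partial_\phi-m\nabla\log u$.

Let $G^+=\Z_2*\Z_q$ act on the half-edges of the graph as follows. The generator of $\Z_2$ exchanges the two halves of each edge, and the generator of $\Z_q$ permutes the half-edges at each vertex cyclically. The action is transitive, so the stabiliser $\Gamma$ of a half-edge has finite index. It is the fundamental group of the given graph with trivial edge groups and cyclic vertex groups of order $r_i=q/d_i$. Thus
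\[
\Gamma\cong F_k*\Z_{r_1}*\dots*\Z_{r_N},
\]
where $F_k$ is free of rank $k$. A homomorphism $\varrho:\Gamma\to S^1$ can be prescribed independently on each factor, and we choose it to be injective on the finite factors.

The action $(\zeta,\phi)\mapsto(\gamma\zeta,\phi+\varrho(\gamma))$ of $\Gamma$ on $\widetilde M$ is then free and cocompact, and it preserves $(g,X)$ and the orientation. On the quotient $M$ the field $\partial_\phi$ generates a circle action with fixed points. The orbit surface $\Gamma\backslash\cD_Y$ has first Betti number $k$, and there is one exceptional orbit for each $r_i>1$. Varying $\varrho$ realises all slice representations. By Raymond's theorem we can therefore choose $\varrho$ so that $M$ is the manifold \eqref{sum}.

The field $X$ is not a gradient, since $X^\flat$ has positive integral over a principal orbit. The metrics $h$ are uniformly equivalent to $h_0$, so the diameter of $M$ tends to infinity as $Y\to\infty$. Hence infinitely many of the solutions are pairwise non-isometric.
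\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{stable}]
For Theorem \ref{main} take one vertex with $k$ loops and $q=2k$. For the Corollary let $M=L(r_1,e_1)\#\cdots\#L(r_N,e_N)$ and take $q=2jr_1\cdots r_N$ with $j\geq2$. The numbers $d_i=q/r_i$ are even, so they are the valences of a cycle on $N$ vertices with loops attached. Its first Betti number is $\frac12\sum d_i-N+1$, which tends to infinity with $j$.
\end{proof}

\subsection{Classification up to finite covers}

\begin{proof}[Proof of Theorem \ref{virtual}]
Assume (i) and pass to the cover. If $X$ is not a gradient, there is a Killing vector by \cite[Theorem 1.1]{CD}, so the isometry group contains a circle. If $X$ is a gradient and $\lambda\leq0$, then $X\equiv0$ by \cite{KK03} (see \cite[Proposition 2.4]{CD}). In that case $g$ is hyperbolic or flat, and a flat manifold is finitely covered by a torus. If $X$ is a gradient and $\lambda>0$, the universal cover is compact \cite{Q97}, and so it is $S^3$ by Perelman's theorem \cite{MT}. This proves (ii).

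Assume (ii). A circle action lifts to the orientation cover, possibly after doubling its period. If it has no fixed points, the manifold is Seifert fibred and is finitely covered by a principal circle bundle over an orientable surface \cite{S83}. If it has fixed points, the manifold is a connected sum as in Raymond's theorem. Consider the cover given by the kernel of the map from $\pi_1$ onto the product of the fundamental groups of the lens summands. It is assembled from punctured 3-spheres, so it is $\#_k(S^1\times S^2)$ for some $k\geq0$. For $k\leq1$ this is a circle bundle over $S^2$. This proves (iii).

Assume (iii). Hyperbolic manifolds and $S^3$ carry solutions with $X\equiv0$. The product of a circle with a $\lambda=0$ solution on $S^2$ from \cite[Theorem 1.1]{CDKL} gives a solution on $S^1\times S^2$, and the other principal circle bundles over $S^2$ are covered by $S^3$. Over a surface $(\Sigma,h)$ of constant curvature $K\leq0$ there are the known locally homogeneous solutions \cite{Lim,BGKW}. Explicitly, choose a connection form $\eta$ with $\dd\eta=2c\,\mathrm{vol}_h$ for a constant $c$. Then
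\[
g=h+\eta^2,\qquad X^\flat=\sqrt{m(4c^2-K)}\,\eta,\qquad\lambda=K-2c^2
\]
solves the QEE. The remaining case is Theorem \ref{main}.
\end{proof}

\appendix

\section{Details of proofs in Section \ref{red}}\label{Aa}

\begin{proof}[Proof of Lemma \ref{bianchi}]
All operations below refer to $h$. Put $\ell'=\log b=p-m\ell$. Then
\[
S=(K+1)h-\Hess p-m\,\dd\ell\otimes\dd\ell-\dd\ell'\otimes\dd\ell' .
\]
Using $\dv\Hess p=\dd\Delta_hp+K\dd p$, we find
\[
\dv S+S(\nabla p,\cdot)-\tfrac12\dd\tr S=\dd p-\tfrac12\dd(Dp)-m(D\ell)\,\dd\ell-(D\ell')\,\dd\ell' .
\]
The hypotheses give
\begin{align*}
\tfrac12\dd(Dp)&=(m+2)u^{-2}\dd\ell+b^2u^{-4}(\dd\ell'-2\dd\ell),\\
m(D\ell)\,\dd\ell+(D\ell')\,\dd\ell'&=\left(m-(m+2)u^{-2}+2b^2u^{-4}\right)\dd\ell+\left(1-b^2u^{-4}\right)\dd\ell' .
\end{align*}
These two expressions add up to $\dd p$, which proves \eqref{divS}. For the trace we have
\begin{align*}
\tr S&=2K+2-Dp+2mD\ell-2m\Delta_h\ell-m(m+1)|\dd\ell|_h^2\\
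&=2(K-m\Delta_h\ell)+2G_3-m(m+1)|\dd\ell|^2_h,
\end{align*}
because $2-G_1+2mG_2=2G_3$. For $h=e^{2w-2m\ell}h_0$ the conformal change formula gives $\Omega(K-m\Delta_h\ell)=-1-\Delta w$. Hence $-\frac12\Omega\tr S$ is the left-hand side of \eqref{sys3}.
\end{proof}

\section{Regularity at the axis}\label{Ab}

For $j\geq0$ and $f'(0)=0$, the equation $f''+js^{-1}f'=J$ gives
\begin{equation}\label{volt}
f'(s)=s\int_0^1\sigma^jJ(\sigma s)\,\dd\sigma,\qquad f''(s)=J(s)-j\int_0^1\sigma^jJ(\sigma s)\,\dd\sigma .
\end{equation}

\subsection*{The initial value problem}
In terms of $r=\log(ae^p/t)$, the system \eqref{odes} reads
\[
\ddot r+\frac2t\dot r=G_1+1-\dot r^2,\qquad\ddot\ell+\frac1t\dot\ell=G_2-\dot r\dot\ell,\qquad\dot H+\frac1tH=1-\dot rH .
\]
Take as unknowns $r$, $\ell$ and $\log a$ minus their initial values. The data then enter only through the coefficients $\alpha^{-2}$ and $b_1^2\alpha^{-4}$. The first formula in \eqref{volt} turns the system into a contraction on even holomorphic functions on a small disc, with the supremum norm of the derivative. The radius and the bounds are uniform when the two coefficients are bounded, and the solution depends analytically on them. In particular $P=t^{-1}+O(t)$ uniformly.

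\subsection*{Schauder estimates}
Let $f(x,s)$ be of class $C^{2,1/2}$ with $f_s(x,0)=0$. Regard $s$ as the radius in $\R^{j+1}$, with unit radial vector $\mathbf n$. The second derivatives of the resulting function are
\[
f_{xx},\qquad f_{xs}\,\mathbf n,\qquad \frac{f_s}s\,\mathrm{Id}+\Big(f_{ss}-\frac{f_s}s\Big)\mathbf n\otimes\mathbf n .
\]
The function $f_s/s=\int_0^1f_{ss}(x,\sigma s)\,\dd\sigma$ is H\"older continuous, and the coefficients of $\mathbf n$ and $\mathbf n\otimes\mathbf n$ vanish at $s=0$. So the radial extension is of class $C^{2,1/2}$ with an equivalent norm, and the interior Schauder estimates in $\R\times\R^{j+1}$ apply to $\Delta_j$.

\subsection*{Smoothness}
Let $V\in\cX$ solve $\cN(\chi U_0+V)=0$. Near $s=0$ each component of its even extension satisfies an equation $\Delta_jV_i=F_i(s,V,\nabla V)$ with $F_i$ smooth. Taking difference quotients in $x$ and applying the Schauder estimates shows that all derivatives $\partial_x^lV$ are of class $C^{2,1/2}$. Suppose they are all of class $C^r$ for some $r\geq2$. Then $J=F_i-\partial_x^2V_i$ and its $x$-derivatives are of class $C^{r-1}$. By \eqref{volt} the same holds for $\partial_s^2\partial_x^lV_i$, so all $\partial_x^lV$ are of class $C^{r+1}$. By induction $V$ is smooth.

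\end{document}
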